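\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal fragmentation of random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fragmentation $F=1-C$ of a network is the fraction of node pairs that are disconnected when only a fraction $p$ of the nodes survives. For three standard removal strategies, Chen {\it et al.} found that the relative size of the largest cluster obeys $P_\infty\approx C^{1/2}$ away from the percolation threshold. We study the optimal strategy, which maximizes $F$. For Erd\H{o}s-R\'enyi (ER) networks of large mean degree $k$ and $p=O(\ln k/k)$, we prove that every optimal removal has $P_\infty=c/k$ and $C^{1/2}=c/k$, up to an error $k^{-1-\delta}$. Above threshold $c$ solves $c\ln[2\sinh(c/2)/c]=(kp)^2/2-kp\ln(ek)-1/2$, and below it $c=0$. This determines the optimal fragmentation and its threshold to all orders in $1/\ln k$, and it shows that the optimum leaves one dominant cluster. We also show that $P_\infty\approx C^{1/2}$ holds for every strategy when $p\gg\ln k/k$, and fails for some strategies when $p$ is of order $\ln k/k$. For scale-free (SF) networks of large minimum expected degree we obtain the optimal fragmentation with lower precision, and again find one dominant cluster.
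\end{abstract}

\maketitle

\section{Introduction}

How a network falls apart when nodes are deleted is a basic question in the study of communication, infrastructure and social systems~\cite{albert,cohen,callaway,holme}. It is also the question of immunization, since an epidemic cannot cross between clusters of unvaccinated people. The best studied strategies remove nodes at random, by degree, or by betweenness centrality.

Suppose that a fraction $q=1-p$ of the $N$ nodes is removed, and that the survivors form clusters of sizes $N_1\ge N_2\ge\cdots$. Percolation theory measures the damage by $P_\infty=N_1/N$. Borgatti~\cite{borgatti} proposed instead
\begin{equation}
F\equiv1-C,\qquad C\equiv\frac{\sum_jN_j(N_j-1)}{N(N-1)} .
\end{equation}
He introduced $F$ as the objective of the key player problem, which asks for the nodes whose removal maximizes $F$ at a given $q$. We call such a removal \emph{optimal}. In operations research this is the critical node problem, and it is NP-hard~\cite{arul}.

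Chen {\it et al.}~\cite{chen} compared the two measures for the three strategies above. Assuming that one cluster dominates, they derived $P_\infty\approx C^{1/2}$ away from threshold, and they confirmed it numerically. Rigorous results on cluster sizes are available for random removal~\cite{aldous,jl} and for removal by degree~\cite{hp}. They do not apply to optimal removal, which uses the whole network and may leave several large clusters.

Work on optimal removal has concentrated on the threshold at which all large clusters can be destroyed~\cite{morone,braunstein}. On ER networks this threshold is given by the size of the largest induced forest~\cite{jt}, and it equals $2\ln(ek)/k$ up to an error that is small compared with $1/k$~\cite{ak}. Above it much less is known. Janson and Thomason~\cite{jt} asked about the cluster structure there when $N_1$ is constrained, and Broutin and Kang~\cite{bk} solved that constrained problem to leading order for dense random graphs. Critical exponents of adaptive link removal have recently been studied in Ref.~\cite{ciri}. We know of no determination of the optimal $F$ above threshold.

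In this paper we find the optimal $F$, and the value of $P_\infty$ that comes with it, throughout the transition on ER networks of large mean degree. We then treat SF networks. The method combines a second moment estimate with a concentration inequality. It goes back to Frieze's work on independent sets~\cite{frieze}, where polynomially small errors are also known~\cite{dm}, and it has been used for induced forests~\cite{ak,dgk}. Our counting of clusters follows the large deviation theory of ER networks~\cite{stepanov,akp}. The main new step is a second moment estimate for a giant cluster together with a forest, which is accurate for all relevant sizes of the giant.

\section{Theory}

In an ER network each pair is linked independently with probability $k/N$. A removal leaves a set of $n=\lfloor pN\rfloor$ nodes. We measure sizes in units of $\nu\equiv N/k$ and write
\begin{equation}
L\equiv\ln k,\qquad s\equiv kp,\qquad c_j\equiv N_j/\nu,\qquad Q\equiv\sum_jc_j^2 .
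\end{equation}
Thus $kP_\infty=c_1$ and $k^2C=Q+o(1)$, and a removal is optimal exactly when it minimizes $Q$.

We always let $N\to\infty$ with $k$ and $p$ fixed. The notation $o(\cdot)$ refers to this limit, and ``whp'' means with probability tending to one. Bounds written $O(\cdot)$ or $\Theta(\cdot)$ hold for all large $k$. Their constants depend only on the parameter $\eta$ below, and on the degree exponent in Sec.~\ref{sec:sf}.

Two functions govern the problem:
\begin{align}
\phi(x)&\equiv x\ln\frac{\sinh(x/2)}{x/2}=\frac{x^2}{2}-x\ln x+x\ln(1-e^{-x}),\\
\Delta(s)&\equiv\frac{s^2}{2}-s\ln(ek)-\frac12 .
\end{align}
The positive zero of $\Delta$ is
\begin{equation}
s_c\equiv kp_c=\ln(ek)+\sqrt{\ln^2(ek)+1}. \label{pc}
\end{equation}

\begin{theorem}[Arbitrary removal]\label{all}
Fix $k>0$, $0<p\le1$ and $\epsilon>0$. Whp every set of $n$ surviving nodes satisfies
\begin{equation}
\sum_j\phi(c_j)\ge\Delta(s)-\epsilon,\qquad c_1\ge s-2\ln(ek)-\frac1s-\epsilon . \label{univ}
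\end{equation}
\end{theorem}

\begin{theorem}[Optimal removal]\label{opt}
For every $\eta>0$ there is $\delta>0$ such that the following holds for all large $k$ and all $0<s\le L/\eta$. Define $c\ge0$ by
\begin{equation}
\phi(c)=\max\{\Delta(s),0\}. \label{state}
\end{equation}
Then whp every optimal removal satisfies
\begin{equation}
|kP_\infty-c|\le k^{-\delta},\qquad |kC^{1/2}-c|\le k^{-\delta}. \label{main}
\end{equation}
Moreover, whp the optimal $C$ is at most a constant times $1/N$ if $s\le s_c-k^{-\delta}$, and it is bounded away from zero if $s>s_c$.
\end{theorem}

Equation~(\ref{pc}) therefore gives the threshold with error $k^{-1-\delta}$. Equation~(\ref{state}) gives the whole transition. Since $\phi(x)\approx x^3/24$ for small $x$ and $\phi(x)\approx x^2/2$ for large $x$, it has two regimes:
\begin{equation}
P_\infty\approx C^{1/2}\approx
\begin{cases}
k^{-1}[24\,kL\,(p-p_c)]^{1/3}, & k^{-\delta}\ll k(p-p_c)\ll1/L,\\[2pt]
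[p(p-p_c)]^{1/2}, & k(p-p_c)\gg1/L .
\end{cases}\label{regimes}
\end{equation}

Theorem~\ref{all} covers the remaining values of $p$. One always has $P_\infty^2\le C\le pP_\infty$, up to $o(1)$. For $s\ge L/\eta$ and small $\eta$, Eq.~(\ref{univ}) then gives $C/P_\infty^2=1+O(L/s)$ for all strategies at once. Combining the two theorems, optimal removal has $C/P_\infty^2\to1$ as $k\to\infty$, uniformly on $p_c+1/k\le p\le1$.

When $s/L\ge1$ is fixed, the relation does fail for other strategies. Take any $L\nu/2$ nodes. About $N/\sqrt k$ nodes have no link to them, and we keep $(s-L/2)\nu$ of these as well. Neither set was chosen using its internal links. Each is thus an ER network of mean degree at least $L/2$, and almost all of its nodes lie in one cluster. Hence $C/P_\infty^2\to1+L^2/(2s-L)^2$.

The optimum behaves differently because of the shape of $\phi$. Write $\phi(x)=x^2r(x)$. Then $h(x)=xr(x)=\ln\int_{-1/2}^{1/2}e^{xu}du$ is strictly convex with $h(0)=0$, so $r'=(xh'-h)/x^2>0$. Also $r(0)=0$, $r'(0)=1/24$ and $r<1/2$, and direct differentiation gives $r'(x)\ge(\ln x-1)/x^2$. It follows that $r(x)/x$ is bounded and that, for an absolute constant $b>0$ and $0\le x\le y$,
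\begin{equation}
r'(x)\ge\frac{b}{(1+x)^2},\qquad \phi(x)\ge\frac{bx^3}{1+x},\qquad \phi(y)-\phi(x)\ge\phi(y-x). \label{shape}
\end{equation}
Because $r$ increases,
\begin{equation}
\sum_j\phi(c_j)\le Q\,r(c_1). \label{Qr}
\end{equation}
So the cheapest way to satisfy Eq.~(\ref{univ}) is to put all of $Q$ into one cluster. The leading term $x^2/2$ of $\phi$ is indifferent to this choice, which is decided by the lower order terms. The main task is to show that the bound is attained.

\section{Arbitrary removal}

Let $\theta=-\ln(1-1/\nu)$, and let $\mu_j$ be the probability that $j$ given nodes induce a connected network. We use the numbers $u_j=j^{j-2}e^{-j}/j!$, which are of order $j^{-5/2}$ and satisfy the standard identities $\sum_ju_j=1/2$ and $\sum_jju_j=1$. The following estimate is of a classical type~\cite{stepanov}. We prove it by breadth-first exploration, as in Ref.~\cite{spencer}, because the exploration is needed again later.

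\begin{lemma}\label{conn}
For $j\ge2$ we have $\omega_j/j\le\mu_j\le\omega_j$, where $\omega_j=(1-e^{-\theta(j-1)})^{j-1}$.
\end{lemma}

\noindent\emph{Proof.} Start from one node and process one discovered node per step, in order of discovery, with ties broken by label. Give every other node $v$ a sequence of independent coins with success probability $1/\nu$. While $v$ is undiscovered, its $i$th coin decides whether it is linked to the node processed at step $i$. All remaining pairs are decided by extra coins, one for each pair of positions in the order of discovery.

Let $\tau_v$ be the time of the first success of $v$. The network is connected exactly when, for each $i\le j-1$, at least $i$ of the $\tau_v$ are at most $i$. This forces all $\tau_v\le j-1$, an event of probability $\omega_j$. Given that event, the $\tau_v$ are independent and stochastically smaller than uniform variables on $\{1,\dots,j-1\}$. For uniform variables the condition defines a parking function, and it has probability $j^{j-2}/(j-1)^{j-1}\ge1/j$. \hfill$\square$

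\medskip
\noindent\emph{Proof of Theorem~\ref{all}.} Let $Y$ count the sets of $n$ nodes with $\sum_j\phi(\theta N_j)\le y$. If such a set has $m_j$ clusters of size $j$, then $(n^2-\sum_jm_jj^2)/2$ pairs lie in different clusters. Summing over the admissible $(m_j)$,
\begin{equation}
\E Y=\frac{N!}{(N-n)!}\,e^{-\theta n^2/2}\sum_{(m_j)}\prod_j\frac{w_j^{m_j}}{m_j!},\qquad w_j=\frac{\mu_je^{\theta j^2/2}}{j!}.
\end{equation}
Put $J=\lceil N^{1/4}\rceil$. For $j\le J$, counting spanning trees gives $\mu_j\le j^{j-2}\theta^{j-1}$. For $j>J$ we use Lemma~\ref{conn}, together with $j!\ge j^{j+1/2}e^{-j}$ and $(1-e^{-x})^{-1}\le1+1/x$. In both ranges
\begin{equation}
w_j\le(e\theta)^je^{\phi(\theta j)/\theta}v_j,\qquad
v_j=\begin{cases}u_je^{\theta J^2/2}/\theta,& j\le J,\\ (1+1/(\theta j))\,j^{-1/2},& j>J.\end{cases}
\end{equation}
The terms with $J<j\le N$ sum to $o(N)$, so $\sum_jv_j=\nu/2+o(N)$. Therefore
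\begin{equation}
\E Y\le(e\theta N)^n\exp\Big(-\frac{\theta n^2}{2}+\frac y\theta+\sum_jv_j\Big)=e^{\nu[y-\Delta(s)+o(1)]}.
\end{equation}
This tends to zero for $y<\Delta(s)$. Since $\theta\nu\to1$, the first inequality in Eq.~(\ref{univ}) follows. The second follows from the first and $\sum_j\phi(c_j)\le Q/2\le sc_1/2$. \hfill$\square$

\section{Optimal removal}

We may assume $\eta\le1/200$. Put $\gamma=\eta/5$ and $T=\lceil\sqrt k\rceil$.

\begin{proposition}\label{build}
Let $k$ be large and $2L\le s\le L/\eta$. Let $c\ge0$ satisfy
\begin{equation}
k^{-1/5}\le\phi(c)-\Delta(s)\le1. \label{slack}
\end{equation}
Then whp there are disjoint node sets $A$ and $D$, with no link between them, such that $|A|\le c\nu$, every cluster of $D$ has at most $T$ nodes, and $|A|+|D|\ge(s-k^{-\gamma^3/5})\nu$.
\end{proposition}

The proof takes four steps, after which we deduce Theorem~\ref{opt}.

\subsection{Counting configurations}

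Since $\phi(s)>\Delta(s)+1$, we have $c<s$. Equation~(\ref{slack}) then gives
\begin{equation}
s^2-c^2=2sL+O(L\ln L). \label{lead}
\end{equation}
Let $d=s-c=(s^2-c^2)/(s+c)$. Using $s+c\le2s$ we get $d\ge L/2$. Using next $s+c\le2s-L/2$ we get
\begin{equation}
d\ge(1+\gamma)L. \label{dust}
\end{equation}

Set $a=\lfloor c\nu\rfloor$, $m=n-a$ and $B=\lceil L/\ln L\rceil$. Call a pair $(A,D)$ of disjoint sets, of sizes $a$ and $m$, a \emph{split} if
\begin{itemize}
\item no link joins $A$ to $D$, and
\item $D$ induces a forest with degrees at most $B$ and trees of at most $T$ nodes.
\end{itemize}
The expected number $M$ of splits satisfies
\begin{equation}
M\ge\frac{N!}{a!\,m!\,(N-n)!}\,e^{-\theta(n^2-a^2)/2}\sum_H\nu^{-|H|},
\end{equation}
where $H$ runs over the allowed forests on $m$ labeled nodes and $|H|$ is the number of links.

By the Pr\"ufer code, a given node of a uniform tree has degree above $B$ with probability at most $1/B!$. Since $T/B!\le k^{-1/3}$, at least $(1-k^{-1/3})j^{j-2}$ trees on $j\le T$ nodes are allowed. Keeping only the forests with $m_j$ trees of size $j$,
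\begin{equation}
\sum_H\nu^{-|H|}\ge m!\,(e/\nu)^m(1-k^{-1/3})^m\prod_{j\le T}\frac{(\nu u_j)^{m_j}}{m_j!}.
\end{equation}
For $j<T$ choose $m_j=\nu u_j+o(N)$, and put the remaining nodes in trees of size $T$. This is possible because $\sum_jju_j=1<d$. The factors with $j<T$ give $\exp(\nu\sum_{j<T}u_j+o(N))$. Since $m_T\le s\nu/T$, the last factor is at least $(Tu_T/s)^{s\nu/T}=\exp[-\nu\,O(L^2/\sqrt k)]$. Stirling's formula and $N!/(N-n)!\ge N^n(1-s/k)^n$ now give
\begin{equation}
\nu^{-1}\ln M\ge\frac{c^2}{2}-c\ln c-\Delta(s)-O(k^{-1/4}). \label{M}
\end{equation}
We define a count $Z$ in one of two ways.

\emph{Large giant, $c\ge\gamma L$.} Let $Z$ be the number of splits. Since $\phi(c)\le c^2/2-c\ln c$, Eqs.~(\ref{slack}) and (\ref{M}) give $\E Z\ge1$.

\emph{Small giant, $c<\gamma L$.} Here Eq.~(\ref{lead}) gives $s\le(2+\gamma^2)L$. One set $A\cup D$ may now have many splits, so we count the sets themselves. Let $t_0=\lceil k^{-1/100}\nu\rceil$. Call a set \emph{thin} if any $t_0$ or fewer of its nodes are incident to at most $t_0L/20$ links inside it. Let $Z$ be the number of thin sets of $n$ nodes that have a split.

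We claim that again $\E Z\ge1$. For $c=0$ every split gives a different thin set, and the claim follows from Eq.~(\ref{M}). For $c>0$, explore $A$ as in Lemma~\ref{conn}, conditioned on all $\tau_v\le a-1$. Fix a set $I$ of $\min\{a,t_0\}$ positions. If $A$ is connected, the nodes in these positions are incident to at most $t_0+Y_I$ links. Here $Y_I$ counts the nodes $v$ with $\tau_v\in I$ and the successful extra coins on pairs meeting $I$.

The variable $Y_I$ is a sum of independent indicators. Its mean is at most $t_0[c/(1-e^{-c})+c+o(1)]\le t_0(2c+2)$. As $c<L/1000$,
\begin{equation}
\Pr(t_0+Y_I>t_0L/40)\le e^{t_0[1+(e-1)(2c+2)-L/40]}\le k^{-t_0/50}.
\end{equation}
There are at most $(esk^{1/100})^{t_0}$ choices of $I$. So the conditional probability that some $I$ fails is exponentially small in $N$, whereas that of connectivity is at least $1/a$. Hence, with unconditional probability
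\begin{equation}
\exp[\nu c\ln(1-e^{-c})+o(N)],
\end{equation}
the set $A$ is connected and any $t_0$ of its nodes are incident to at most $t_0L/40$ links.

This event is independent of $(A,D)$ being a split. When both occur, $A\cup D$ is thin because $B\le L/40$. The set $A\cup D$ then also determines $A$, as its only cluster larger than $T$. Thus $\nu^{-1}\ln\E Z\ge\phi(c)-\Delta(s)-O(k^{-1/4})>0$, as claimed.

\subsection{Distant configurations}

In both cases $Z$ is a sum of indicators of equally likely events, each of which is preserved when links are deleted. Fix one such event $\mathcal E$, on the node set $S$. By symmetry, $\E Z^2=\E Z\cdot\E[Z\mid\mathcal E]$.

The event $\mathcal E$ depends only on a set $U$ of pairs. For a small giant, $U$ consists of all pairs in $S$. For a large giant, the pairs inside $A$ are excluded. We use primes for a second configuration, and we let $t=|S'\setminus S|$ be its number of new nodes.

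Suppose first that $t>\gamma L\nu/4$. Then $|S\cap S'|=x\nu$ with $x\le x_0\equiv s-\gamma L/4$. The event $\mathcal E'$ is most likely when $U\cap U'$ contains no links, so
\begin{equation}
\Pr(\mathcal E'\mid\mathcal E)\le\Pr(\mathcal E')\,e^{\theta|U\cap U'|}.
\end{equation}
Put $d_*=d$ for a large giant and $d_*=s$ for a small one, and write $z_+=\max\{z,0\}$. In the first case at least $x\nu-m$ shared nodes lie in $A$. So in both cases
\begin{equation}
\theta|U\cap U'|\le\tfrac{\nu}{2}\,[x^2-(x-d_*)_+^2]+o(N).
\end{equation}
The fraction of configurations with this overlap is at most $\binom{n}{x\nu}(n/N)^{x\nu}\le[es^2/(kx)]^{x\nu}$. Their contribution to $\E[Z\mid\mathcal E]$ is therefore at most
\begin{equation}
\E Z\cdot e^{\nu[x\ln(es^2/x)+f(x)]+o(N)},\qquad f(x)=-Lx+\frac{x^2-(x-d_*)_+^2}{2}. \label{far}
\end{equation}

The function $f$ is convex, with $f(0)=0$ and $f'(x)=\min\{x,d_*\}-L$. For a large giant, Eq.~(\ref{lead}) gives $f(s)=O(L\ln L)$, and Eq.~(\ref{dust}) gives $f'\ge\gamma L$ on $[x_0,s]$. Hence $f(x_0)\le-\gamma^2L^2/5\le-\gamma^3Lx_0$. For a small giant, $f(x_0)/x_0=x_0/2-L\le-\gamma^3L$.

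By convexity, $f(x)\le-\gamma^3Lx$ on all of $[0,x_0]$. The bracket in Eq.~(\ref{far}) is then at most $x\ln(es^2k^{-\gamma^3}/x)\le s^2k^{-\gamma^3}$. All distant configurations together contribute at most $\E Z\cdot\exp[\nu s^2k^{-\gamma^3}+o(N)]$.

\subsection{Nearby configurations}

Now let $t\le\gamma L\nu/4$. We use only pairs outside $U$, which are independent of $\mathcal E$. For a binomial variable $W$ and $0<z<1$ we have the Chernoff bound
\begin{equation}
\Pr(W\le y)\le\exp[\,y\ln(1/z)-(1-z)\E W\,]. \label{chern}
\end{equation}

\emph{Large giant.} Let $i=|A\cap D'|$ and $l=|D\cap A'|$. Since $|D|=|D'|$, we have $l\le i+t$. On $\mathcal E'$, every node of $S'$ has at most $B$ neighbors in $D'$, and every node of $D'$ has at most $B$ neighbors in $S'$. This restricts two disjoint families of pairs outside $U$.
\begin{itemize}
\item The pairs between the new nodes and $D'\cap S$ carry at most $Bt$ links. There are at least $t(m-t)$ such pairs, so by Eq.~(\ref{dust}) the mean number of links is at least $(1+2\gamma/3)Lt$.
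\item The pairs inside $A\cap S'$ with an end in $D'$ carry at most $Bi$ links. There are at least $i(a-t-1)/2$ such pairs, so the mean is at least $\gamma Li/3$.
\end{itemize}
Since $B/L\to0$ as $k\to\infty$, Eq.~(\ref{chern}) with $z=\gamma/10$ gives
\begin{equation}
\Pr(\mathcal E'\mid\mathcal E)\le k^{-(1+\gamma/2)t-\gamma i/4}\le k^{-t}\sigma^{2t+i+l},\qquad\sigma=k^{-\gamma/8}.
\end{equation}
A configuration is specified by the nodes dropped from $S$, the new nodes with their sides, and the nodes that change sides. Using $N/k=\nu$, the total contribution is at most
\begin{equation}
\sum_{t,i,l}\binom nt\frac{(2\nu)^t}{t!}\binom ni\binom nl\sigma^{2t+i+l}\le e^{(3s+2)\sigma\nu}.
\end{equation}

\emph{Small giant.} The number of sets $S'$ with $t<t_0$ is at most $\sum_{t<t_0}\binom nt\binom Nt\le\exp[\nu\,O(Lk^{-1/100})]$. For $t\ge t_0$, cover the new nodes by at most $2t/t_0$ sets of size $t_0$. If $S'$ is thin, they send at most $Lt/10$ links to $S\cap S'$. The mean number of such links is at least $1.9Lt$. Equation~(\ref{chern}) with $z=e^{-3}$ gives $\Pr(\mathcal E'\mid\mathcal E)\le k^{-3t/2}$. These sets contribute at most
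\begin{equation}
\sum_t\binom nt\frac{N^t}{t!}\,k^{-3t/2}\le e^{(s+1)k^{-1/4}\nu}.
\end{equation}

In both cases we have shown that $\E[Z\mid\mathcal E]\le(\E Z+1)\exp(\nu k^{-\gamma^3/2})$ for large $k$ and $N$. Since $\E Z\ge1$, the Cauchy-Schwarz inequality yields
\begin{equation}
\Pr(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac12\exp(-\nu k^{-\gamma^3/2}). \label{second}
\end{equation}

\subsection{Concentration}

We use Talagrand's inequality in the following form~\cite{as}. Let $X$ be a function of independent coordinates that changes by at most $1$ when one coordinate changes. Suppose that whenever $X\ge y$, this can be certified by the values of at most $y$ coordinates. Then for $u>0$,
\begin{equation}
\Pr(X\le y-u)\Pr(X\ge y)\le e^{-u^2/(4y)}.
\end{equation}

Let $X$ be the largest value of $|A|+|D|$ over disjoint sets with no link between them, such that $|A|\le a$ and all clusters of $D$ have at most $T$ nodes. Take as the $v$th coordinate the links from $v$ to nodes of smaller label. Deleting a node preserves the conditions on $(A,D)$, so changing one coordinate changes $X$ by at most $1$. The coordinates of the nodes of $A\cup D$ form a certificate.

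If $Z>0$ then $X\ge n$. Taking $y=n$ and $u=k^{-\gamma^3/5}\nu-1$, Eq.~(\ref{second}) gives
\begin{equation}
\Pr(X\le n-u)\le2\exp\Big[\nu\Big(k^{-\gamma^3/2}-\frac{k^{-2\gamma^3/5}}{4s}+o(1)\Big)\Big].
\end{equation}
For large $k$ this tends to zero as $N\to\infty$, which proves Proposition~\ref{build}. \hfill$\square$

\subsection{Proof of Theorem~\ref{opt}}

We apply Proposition~\ref{build} with $\eta/2$ in place of $\eta$, and denote its loss $k^{-\gamma^3/5}$ by $\epsilon$. Let $c$ be given by Eq.~(\ref{state}). Put $s'=\max\{s,s_c\}+\epsilon$ and define $c'$ by $\phi(c')=\Delta(s')+\epsilon$. Then $0\le\phi(c')-\phi(c)=O(\epsilon L)$, so Eq.~(\ref{shape}) gives $c'-c=O((\epsilon L)^{1/3})$.

The proposition, applied to $(s',c')$, supplies at least $n$ nodes. Any $n$ of them have $Q\le c'^2+Tn/\nu^2=c'^2+o(1)$. Hence whp every optimal removal satisfies
\begin{equation}
c_1\le Q^{1/2}\le c+\epsilon_1,\qquad\epsilon_1=O((\epsilon L)^{1/3}). \label{upper}
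\end{equation}
If $c=0$ this is all we need. Otherwise Theorem~\ref{all} and Eq.~(\ref{Qr}) give $Q\,r(c_1)\ge c^2r(c)-o(1)$. Since $r(x)/x$ is bounded,
\begin{equation}
r(c_1)\ge\frac{c^2r(c)}{(c+\epsilon_1)^2}-o(1)\ge r(c)-O(\epsilon_1).
\end{equation}
Because $c=O(L)$, the bound on $r'$ in Eq.~(\ref{shape}) gives $c_1\ge c-O(\epsilon_1L^2)$. Together with Eq.~(\ref{upper}) this proves Eq.~(\ref{main}), with $\delta$ defined by $k^{-\delta}=\epsilon^{1/4}$.

For the threshold, apply the proposition to the pair $(s_c-\epsilon,0)$. This is allowed because $-\Delta(s_c-\epsilon)=\Theta(\epsilon L)$. It gives at least $(s_c-2\epsilon)\nu$ nodes whose clusters have at most $T$ nodes each. So the optimal $C$ is at most $T/N$ for $s\le s_c-k^{-\delta}$. For $s>s_c$, Theorem~\ref{all} gives $Q\ge2\Delta(s)-o(1)$ for every removal, and $\Delta(s)>0$. \hfill$\square$

\section{Scale-free networks}\label{sec:sf}

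We use a standard model of SF networks with degree exponent $\lambda>2$~\cite{nr}. The nodes receive independent weights $y_v$, with $\Pr(y_v>u)=u^{1-\lambda}$ for $u\ge1$. Given the weights, each pair $v,w$ is linked independently with probability $1-\exp(-ky_vy_w/N)$. The smallest expected degree is then $k(\lambda-1)/(\lambda-2)$. We keep the notation $\nu=N/k$, $L=\ln k$ and $s=kp$.

\begin{theorem}\label{sf}
Fix $\lambda>2$ and $\eta>0$. Let $k$ be large and $(2+\eta)L\le s\le L/\eta$. Define $c$ by
\begin{equation}
\frac{c^2}{2}-c\ln c=\frac{s^2}{2}-s\ln\frac kL. \label{sfstate}
\end{equation}
Then $c=\Theta(L)$, and whp every optimal removal satisfies
\begin{equation}
kC^{1/2}=c+O(1),\qquad P_\infty=C^{1/2}\,[1+O(1/\ln L)].
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Equation~(\ref{sfstate}) implies Eq.~(\ref{lead}). Hence $c=\Theta(L)$ and $s-c\ge L-O(\ln L)$.

We first bound the optimum from above. Whp at least $N'=\lfloor N/(2L)\rfloor$ nodes have weight at most $1+1/L$. The network on $N'$ of them can be coupled to lie inside an ER network with $k'=(1+1/L)^2k/(2L)$. Apply Theorem~\ref{opt} to this network with $s'=(1+3/L)s$, which keeps at least $n$ nodes. Since $s'=s+O(1)$ and $\ln k'=\ln(k/L)+O(1)$, the solution of Eq.~(\ref{state}) is $c+O(1)$. Deleting links or nodes cannot increase $\sum_jN_j^2$, and $N'/k'\le\nu$. So every optimal removal has
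\begin{equation}
Q\le c^2+O(L). \label{sfup}
\end{equation}

For the other direction we merge small clusters, a device also used in Ref.~\cite{bk}. Each cluster of size at least $3\nu$ forms its own group. The others are packed into groups of size between $3\nu$ and $6\nu$, with at most one smaller group left over. Let the group sizes be $g_i\nu$, and put $R=\sum_ig_i^2$ and $g=\max_ig_i$. There are $O(L)$ groups, and $Q\le R\le Q+6s$. For an optimal removal, Eq.~(\ref{sfup}) gives $g\le c+O(1)\le s-L/2$.

Fix group sizes with $g\le s-L/2$. There are at most $\prod_i(ek/g_i)^{g_i\nu}$ ways to choose the groups. We have $y_vy_w\ge1+(y_v-1)+(y_w-1)$, and $\E e^{-z(y_v-1)}\le(\lambda-1)/z$ for $z>0$. So the probability that no link joins two groups is at most
\begin{equation}
e^{-\nu(s^2-R)/2+o(N)}\prod_i\Big(\frac{\lambda-1}{s-g_i}\Big)^{g_i\nu}.
\end{equation}
Here $s-g_i\ge L/2$, and the number of lists of sizes is polynomial in $N$. By Markov's inequality and Eq.~(\ref{sfstate}), whp every optimal removal has
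\begin{equation}
\frac R2-\sum_ig_i\ln g_i\ge\frac{c^2}{2}-c\ln c-O(L). \label{sflow}
\end{equation}

The function $(\ln x)/x$ decreases for $x\ge3$, so $\sum_ig_i\ln g_i\ge R(\ln g)/g-O(1)$. Using $g\le c+O(1)$ in Eq.~(\ref{sflow}) gives
\begin{equation}
(R-c^2)\Big(\frac12-\frac{\ln c}{c}\Big)\ge-O(L).
\end{equation}
With Eq.~(\ref{sfup}), this shows that both $R$ and $Q$ equal $c^2+O(L)$, which is the first claim.

Inserting this value of $R$ in Eq.~(\ref{sflow}) gives $(\ln g)/g\le[\ln c+O(1)]/c$. This forces $g\ge c/2$, and then $g\ge c\,[1-O(1/\ln L)]$. A group this large is a single cluster, so $c_1=g$. \hfill$\square$

\medskip
The exponent $\lambda$ does not appear in Eq.~(\ref{sfstate}). To this accuracy, an SF network under optimal removal behaves like an ER network with link probability $k/N$ on a fraction of order $1/\ln k$ of the nodes.

\section{Summary}

We have determined the largest fragmentation $F$ that can be achieved on ER networks of large mean degree. Across the transition, both $C^{1/2}$ and $P_\infty$ are given by Eq.~(\ref{state}), up to $k^{-1-\delta}$. The relation $P_\infty\approx C^{1/2}$ of Chen {\it et al.} thus holds for every optimal removal, without assuming a dominant cluster, in a range of $p$ where other strategies violate it. For $p\gg\ln k/k$ it holds for all strategies. On SF networks the optimum also leaves one dominant cluster.

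Theorem~\ref{all} is valid for every $k$. Theorems~\ref{opt} and \ref{sf} require large $k$, and we have not optimized the very small exponent $\delta$. The power $1/3$ in Eq.~(\ref{regimes}) applies in the stated window, and makes no claim about the limit $p\to p_c$ at fixed $k$. The proofs show that the optimal sets have these properties, but they do not give an efficient way to find them.

\end{document}
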